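\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\disc}{\operatorname{disc}}

\title{Dixmier's Problem for Quantized Cluster Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that every injective endomorphism of a quantized cluster Poisson variety, taken at the generic central character, is an automorphism, provided that the quantum parameter is transcendental and that there is a reddening sequence. This covers quantized moduli spaces of framed local systems for groups of every type. We prove a similar statement for quantum upper cluster algebras, and derive both from a theorem on subalgebras of quantum tori which need not be finitely generated or contain any non-constant monomial.
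\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Dixmier asked in \cite{Dix} whether every endomorphism of the Weyl algebra is an automorphism. The question was tied to the Jacobian problem in \cite{Tsu,BK}, by passing to the centre in positive characteristic. It can equally be asked for $q$-deformations. There it was answered affirmatively for simple one-parameter quantum tori by Richard \cite{Ric}, and for simple quantum generalized Weyl algebras, and certain tensor powers, by Kitchin and Launois \cite{KL1,KL2}. Backelin \cite{Bac} studied quantized Weyl algebras through their centres at roots of unity.

These results concern algebras with explicit presentations and many units. The quantized cluster varieties of \cite{BZ,FG2} are instead defined as intersections of quantum tori. For moduli spaces of local systems \cite{FG1,GS2}, the coordinates of these tori do not in general belong to the algebra. As far as we know, Dixmier's problem has remained open for this class.

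Let $T$ be a non-degenerate quantum torus with transcendental parameter, and let $A\subset T$ be a subalgebra with the same division ring of fractions $\D$. Suppose that the exponents occurring in $A$ lie in no half-space. Our goal is to establish two properties of an arbitrary injective endomorphism of $A$:
\begin{enumerate}
\renewcommand{\labelenumi}{D-\arabic{enumi}}
\item It extends to an automorphism $\tau$ of $\D$.
\item The inverse of $\tau$ maps $A$ into $T$.
\end{enumerate}
Applying D-2 to every torus of a cluster atlas solves Dixmier's problem for the intersection.

An endomorphism acts on monomial valuations by a piecewise linear map. In dimension two, such maps were studied for commutative tori by Diller and Lin \cite{DL}, and leading terms were used for quantum division rings by Alev and Dumas \cite{AD}. We show, by a volume estimate for convex bodies, that the piecewise linear map has degree one. The same map gives a bound on the inverse endomorphism which is uniform over specializations of $q$. This lets us work at a root of unity, following the strategy of \cite{Tsu,BK,Bac}. There we count divisors and use a discriminant, a tool brought to automorphism problems in \cite{CPWZ}.

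\subsection*{Overview}
The definitions and results are collected in \S~\ref{sec:back}. In \S~\ref{sec:PL} we construct the piecewise linear map and treat commutative tori. Properties D-1 and D-2 are proved in \S~\ref{sec:root}, and the applications to cluster varieties in \S~\ref{sec:cluster}. We close in \S~\ref{sec:ex} with examples, some of which show the role of the hypotheses.

\section{Background and statement of results}\label{sec:back}
We fix a field $k$ of characteristic zero and an element $q\in k$ which is {\em transcendental over $\Q$}. Homomorphisms are unital and linear over the ground field. The proofs rely on a commutative counterpart of the theory, which we introduce in remarks along the way.

\subsection{Quantum tori}\label{sec:tori}
Let $\Lambda$ be an integral skew-symmetric form on $\Z^n$. The \emph{quantum torus} $T$ has a $k$-basis $x^\alpha$, $\alpha\in\Z^n$, with
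$$x^\alpha x^\beta=q^{\Lambda(\alpha,\beta)}x^{\alpha+\beta}.$$
We write $x_i=x^{e_i}$, and call $T$ \emph{non-degenerate} if $\det\Lambda\neq0$. Every subalgebra of $T$ is an Ore domain, since it is a domain containing no free algebra on two generators \cite[Chapter 4]{KrL}. Let $\D$ be the division ring of fractions of $T$.

For $v\in\R^n$ and $0\neq a=\sum c_\alpha x^\alpha\in T$, put
$$v(a)=\min\{v\cdot\alpha\mid c_\alpha\neq0\}.$$
This \emph{monomial valuation} extends to $\D$. For fixed $a\in\D^\times$ the function $v\mapsto v(a)$ is continuous and piecewise linear, and it is \emph{concave} when $a\in T$. We call $v$ \emph{generic} if its coordinates are linearly independent over $\Q$. Then every $a\in\D^\times$ has a leading term $cx^\alpha$ with $v\cdot\alpha=v(a)$, and leading terms are multiplicative.

\begin{definition}
A subalgebra $A\subset T$ is \emph{birational} if its division ring of fractions is $\D$. A subset of $T$ is \emph{spanning} if for each $v\neq0$ it contains an element $a$ with $v(a)<0$.
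\end{definition}

By compactness of the unit sphere, a spanning set has a finite spanning subset. An injective endomorphism of a birational subalgebra extends uniquely to $\D$.

\begin{example}\label{ex:simple}
A simple birational subalgebra $A$ is spanning. Indeed, if $v\neq0$ is non-negative on $A$, then $\{a\in A\mid v(a)>0\}$ is a proper ideal. It is non-zero, because $v$ is non-trivial on $\D$.
\end{example}

Suppose that $\Lambda$ has kernel $L$, and choose a splitting $\Z^n=L\oplus L'$. The centre of $T$ is $k[L]$. If $k'$ is its field of fractions, then $k'T$ is a non-degenerate quantum torus over $k'$, with lattice $L'$. A spanning subset of $T$ remains spanning in $k'T$: extend $v$ by zero on $L$.

\begin{remark}[Commutative Parallel]\label{rem:comm}
The definitions above make sense for any value of $q$. When $q=1$ and the ground field is $\C$, we write $Z=\C[X_1^{\pm1},\dots,X_n^{\pm1}]$ and $K$ in place of $T$ and $\D$. The field $K$ carries the bracket and volume form
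$$\{X^\alpha,X^\beta\}=\Lambda(\alpha,\beta)X^{\alpha+\beta},\qquad \Omega=d\log X_1\wedge\dots\wedge d\log X_n.$$
An endomorphism $\phi$ of $K$ preserves $\Omega$ exactly when the matrix $J=(\partial\log\phi(X_i)/\partial\log X_j)$ has determinant one. If $\phi$ preserves the bracket, then $J\Lambda J^T=\Lambda$. For non-degenerate $\Lambda$, taking Pfaffians shows that $\phi$ then preserves $\Omega$.
\end{remark}

\subsection{Quantum cluster algebras}
We follow \cite{BZ}, whose $q^{1/2}$ is our $q$, and we invert all frozen variables. Each seed $t$ provides a quantum torus $T_t$ with lattice $\Z^m$ and form $\Lambda_t$. It also provides an $m\times r$ integer matrix $\tilde B_t$, whose columns $b_1,\dots,b_r$ satisfy
\begin{equation}\label{eq:compat}
\Lambda_t(b_j,\alpha)=d_j\alpha_j\qquad(\alpha\in\Z^m)
\end{equation}
for some positive integers $d_j$. The variables $x_i$ with $i>r$ are \emph{frozen}, and are common to all seeds. Mutation at $j\le r$ replaces $x_j$ by
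\begin{equation}\label{eq:mut}
x_j'=x^{-e_j+[b_j]_+}+x^{-e_j+[-b_j]_+},
\end{equation}
where $[\,\cdot\,]_+$ is the coordinatewise positive part. All the tori $T_t$ have the same division ring of fractions, and the \emph{quantum upper cluster algebra} is $\U=\bigcap_tT_t$.

We quote two facts. First, $\U$ contains every cluster variable \cite[\S~5]{BZ}. Second, in each seed $t$ every cluster variable has an expansion
\begin{equation}\label{eq:pointed}
\sum_{\nu\in\Z_{\ge0}^r}c_\nu\, x^{g+\tilde B_t\nu},\qquad c_0\neq0,
\end{equation}
for some $g\in\Z^m$, called its $g$-vector. The form of the expansion is proved in \cite{Tran}, and $c_0\neq0$ because classical $F$-polynomials have constant term one \cite{GHKK}.

\begin{definition}
The seeds are \emph{reachable} if, for every seed $t$ and every $i\le r$, some cluster variable has a $g$-vector with respect to $t$ whose first $r$ coordinates form $-e_i$.
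\end{definition}

This holds as soon as one seed has a reddening sequence, or equivalently a cluster Donaldson--Thomas transformation \cite{Mul,Qin,GS1}.

\subsection{Quantized cluster Poisson varieties}\label{sec:X}
Let $B$ be an $r\times r$ integer matrix, and $D$ a positive diagonal integer matrix with $DB$ skew-symmetric. Take the initial seed with principal coefficients,
$$\tilde B=\begin{pmatrix}B\\ I\end{pmatrix},\qquad \Lambda=\begin{pmatrix}0&-D\\ D&-DB\end{pmatrix}.$$
Set $\deg x_i=e_i$ and $\deg x_{r+i}=-Be_i$ in $\Z^r$. By \eqref{eq:pointed} all cluster variables are homogeneous, so every $T_t$ is graded. Its part of degree zero, $T^0_t$, is a quantum torus of rank $r$. These tori, with coordinates $x^{b_j}$, form the Fock--Goncharov atlas of the cluster Poisson variety $\X$ associated to $B$ \cite{FG2,DM}. Thus $\OO_q(\X)=\bigcap_tT_t^0$.

The lattice of $T_t^0$ is spanned over $\Q$ by the $b_j$. So by \eqref{eq:compat} the centre of $T_t^0$ is spanned by the frozen monomials of degree zero, and does not depend on $t$. Let $k'$ be its field of fractions. The quantization of $\X$ \emph{at the generic central character} is the $k'$-algebra
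$$\OO_q(\X)_{\rm gen}=\bigcap_t k'T_t^0 .$$
If $\det B\neq0$, this is just $\OO_q(\X)$.

\subsection{Main results}
Everything rests on the following statement.

\begin{theorem}\label{thm:main}
Let $T$ be a non-degenerate quantum torus and $A\subset T$ a spanning birational subalgebra. Every injective endomorphism of $A$ extends to an automorphism $\tau$ of $\D$, and $\tau^{-1}(A)\subset T$.
\end{theorem}

\begin{corollary}\label{cor:int}
Let $A$ be the intersection of a family of non-degenerate quantum tori with a common division ring of fractions, and suppose that $A$ is birational and spanning in each of them. Then every injective endomorphism of $A$ is an automorphism.
\end{corollary}

Indeed, $\tau^{-1}(A)$ lies in each torus of the family. For cluster varieties we obtain:

\begin{theorem}\label{thm:X}
If the seeds are reachable, every injective $k'$-algebra endomorphism of $\OO_q(\X)_{\rm gen}$ is an automorphism.
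\end{theorem}

\begin{theorem}\label{thm:A}
If the seeds are reachable, every injective endomorphism of $\U$ which fixes the centre pointwise is an automorphism.
\end{theorem}

When $\Lambda_t$ is non-degenerate the centre of $\U$ is $k$. Often one can then drop injectivity as well.

\begin{definition}
The empty matrix is \emph{reducible}. A skew-symmetrizable matrix is reducible if, after some mutations, it has a column whose entries are all $\ge0$ or all $\le0$, and deleting this column and the corresponding row leaves a reducible matrix.
\end{definition}

For quivers, this says that one can remove all vertices by mutating and deleting sinks or sources. Acyclic quivers are reducible; see \cite{BM} for the relation with other classes.

\begin{proposition}\label{prop:simple}
Suppose that, for some seed, $\Lambda_t$ is non-degenerate and the upper $r\times r$ block of $\tilde B_t$ is reducible. Then $\U$ is simple, and every endomorphism of $\U$ is an automorphism.
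\end{proposition}

\section{Endomorphisms and piecewise linear maps}\label{sec:PL}
\subsection{The piecewise linear map}
In this subsection the parameter of the torus is arbitrary. Call a homomorphism $\tau:T\to\D$ \emph{unimodular} if, for every generic $v$, the leading exponents of $\tau(x_1),\dots,\tau(x_n)$ are the rows of a matrix $M$ of determinant one. Define
$$F:\R^n\to\R^n,\qquad F(v)=\big(v(\tau x_1),\dots,v(\tau x_n)\big).$$

\begin{lemma}\label{lem:F}
A unimodular homomorphism is injective, and so extends to $\D$. Moreover:
\begin{enumerate}
\item $v(\tau a)=F(v)(a)$ for all $v\in\R^n$ and $a\in\D^\times$.
\item There is a constant $c$ with $|v|\le c\,|F(v)|$ for all $v$.
\item There is an integer $\delta\ge1$ such that each generic vector has exactly $\delta$ preimages under $F$. The map $F$ is onto, and $\vol F^{-1}(P)=\delta\vol P$ for measurable $P$.
\end{enumerate}
\end{lemma}

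\begin{proof}
The map $F$ is continuous, and on each maximal cone of a finite rational fan it is given by one of the matrices $M$. This proves (2). If $v$ is generic, so is $F(v)=Mv$, and the elements $\tau(x^\alpha)$ have pairwise distinct valuations $F(v)\cdot\alpha$. Hence $\tau$ is injective and (1) holds for generic $v$. By continuity it holds for all $v$.

By (2), $F$ is proper. The preimages of a generic vector are generic, so they lie in the interiors of maximal cones, where $F$ preserves orientation. Their number is therefore the Brouwer degree $\delta$ of $F$. It is positive, since some generic vector has a preimage. The image of $F$ is closed and dense, so $F$ is onto. The formula for volumes follows from $\det M=1$, since almost every vector is generic.
\end{proof}

\begin{lemma}\label{lem:unimod}
If $q$ is not a root of unity and $T$ is non-degenerate, every endomorphism of $\D$ is unimodular. An endomorphism of $K$ which preserves $\Omega$ is unimodular.
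\end{lemma}

\begin{proof}
Taking leading terms in $\tau(x_i)\tau(x_j)=q^{2\Lambda(e_i,e_j)}\tau(x_j)\tau(x_i)$ gives $M\Lambda M^T=\Lambda$, so $\det M=1$. In the second case, the entries of the matrix $J$ of Remark~\ref{rem:comm} differ from those of $M$ by elements of positive valuation.
\end{proof}

\subsection{A volume estimate}
\begin{lemma}\label{lem:convex}
Let $P\subset\R^n$ be a compact convex set with non-empty interior. Let $g_i,h_i$ $(i=1,\dots,n)$ be concave piecewise linear functions on $P$, of absolute value at most $\rho$. If the map $(g_i-h_i)_i:P\to\R^n$ has Jacobian one almost everywhere, then $\vol P$ is at most the volume of a ball of radius $8n\rho$.
\end{lemma}

\begin{proof}
By John's theorem \cite{John}, after an affine change of coordinates of determinant one, $P$ contains a ball of some radius $s$ and is contained in the concentric ball of radius $ns$. Choose a point $p$ within $s/2$ of the centre at which all the functions are differentiable and the Jacobian is one. If $g$ is one of the functions, concavity gives
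$$-\rho\le g(p+u)\le \rho+\nabla g(p)\cdot u\qquad\text{for }|u|\le s/2.$$
Hence $|\nabla g(p)|\le4\rho/s$. Hadamard's inequality gives $1\le(8\rho/s)^n$, that is, $s\le8\rho$.
\end{proof}

\subsection{Commutative tori}\label{sec:comm}
For the rest of this section, $C\subset Z$ is a spanning birational subalgebra, and $\phi$ is an endomorphism of $K$ which preserves $\Omega$ and satisfies $\phi(C)\subset C$. Fix a finite spanning set $S\subset C\setminus\{0\}$ containing elements $a_i,b_i$ with $X_i=a_i/b_i$.

\begin{proposition}\label{prop:bir}
$\phi$ is an automorphism of $K$.
\end{proposition}

\begin{proof}
Let $F$ and $\delta$ be given by Lemma~\ref{lem:F}. We first show that $\delta=1$. Since $S$ is spanning,
$$P=\{w\in\R^n\mid w(a)\ge-1\text{ for all }a\in S\}$$
is a compact neighbourhood of the origin. Choose $\rho$ with $|w(a)|\le\rho$ for $w\in P$ and $a\in S$. By Lemma~\ref{lem:F}(1),
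$$P_j:=F^{-j}(P)=\{v\mid v(\phi^ja)\ge-1\text{ for all }a\in S\}.$$
The elements $\phi^j(a)$ are Laurent polynomials. So the functions $v\mapsto v(\phi^ja)$ are concave, and the compact set $P_j$ is convex. These functions have absolute value at most $\rho$ on $P_j$, and the coordinates of $F^j$ are $v(\phi^ja_i)-v(\phi^jb_i)$. Lemma~\ref{lem:convex} bounds $\vol P_j=\delta^j\vol P$ independently of $j$. Thus $\delta=1$.

Now put $Y_i=\phi(X_i)$, so that $K$ is a finite extension of $\phi(K)=\C(Y_1,\dots,Y_n)$. Fix a generic $w$, viewed as a monomial valuation in the $Y_i$. Let $H$ be the field of series $\sum_{\beta\in\Q^n}c_\beta Y^\beta$ whose support is well ordered by $w$. It is algebraically closed \cite{Mac}, so every extension $u$ of $w$ to $K$ is induced by an embedding $K\to H$ over $\phi(K)$. The derivations $Y_j\partial/\partial Y_j$ act termwise on $H$ and extend uniquely to $K$, so the embedding intertwines them.

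We have $\det(\partial\log X_i/\partial\log Y_j)=1$. It follows that the leading exponents of the $X_i$ in $H$ form a rational matrix of determinant one. Hence $v=(u(X_1),\dots,u(X_n))$ is generic. Distinct monomials then have distinct values, so $u$ is the monomial valuation $v$, and $F(v)=w$. As $\delta=1$, the extension $u$ is unique. Its residue field is $\C$, and by unimodularity it has the same value group as $w$. In residue characteristic zero, the degree of a finite extension is the sum of the products of ramification index and residue degree \cite[\S~3.3]{EP}. Therefore $[K:\phi(K)]=1$.
\end{proof}

Let $\E$ be the set of divisorial valuations $E$ of $K$ which are non-negative on $C$ and satisfy $\ord_E\Omega=0$. It contains the set $\E_0$ of prime divisors of the torus $\operatorname{Spec}Z$. The formula $\ord_{\Phi(E)}=\ord_E\circ\,\phi$ defines an injective map $\Phi:\E\to\E$.

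\begin{proposition}\label{prop:div}
The set $\E\setminus\E_0$ is finite, and $\Phi$ is bijective.
\end{proposition}

\begin{proof}
We claim that if $\Omega$ has a pole along a divisorial valuation $E$, then $E$ is monomial. Put $v=(\ord_EX_i)_i$. There is no pole if $v=0$. Otherwise a monomial change of coordinates makes $v=(v_1,0,\dots,0)$. Then $\Omega$ has a pole only if the residues of $X_2,\dots,X_n$ along $E$ are algebraically independent, and in that case $\ord_E=v$.

Let $Y\to\operatorname{Spec}\C[S]$ be a resolution of singularities; the function field of $Y$ is $K$. A prime divisor of $Y$ is non-negative on the spanning set $S$, so it is not monomial. Thus $\Omega$ is regular on $Y$. Each $E\in\E$ has a centre on $Y$. If this centre had codimension at least two, smoothness of $Y$ would give $\ord_E\Omega\ge1$. So $E$ is a prime divisor of $Y$. Since $Y$ and the torus have a common dense open subset, all but finitely many prime divisors of $Y$ lie in $\E_0$.

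The birational map defined by $\phi$ restricts to an isomorphism $U_1\to U_2$ between dense open subsets of the torus. Let $N_i\subset\E_0$ be the finite set of divisors which miss $U_i$. As $Z$ is factorial, $\OO(U_i)^\times/\C^\times$ is free of rank $n+|N_i|$. Hence $|N_1|=|N_2|$. Now $\Phi$ maps $\E_0\setminus N_1$ bijectively onto $\E_0\setminus N_2$. It therefore injects the complement of the first set in $\E$ into the complement of the second. These complements are finite and of equal size.
\end{proof}

\section{Quantum tori at roots of unity}\label{sec:root}
Let $A\subset T$ be as in Theorem~\ref{thm:main}, and let $\tau$ be the extension to $\D$ of an injective endomorphism of $A$. By Lemma~\ref{lem:unimod} it is unimodular; let $F$ be its piecewise linear map. Fix a finite spanning set $V\subset A\setminus\{0\}$ containing elements $a_i,b_i$ with $x_i=a_ib_i^{-1}$. Fix also a scalar $\mu\in k^\times$, to be specified in \S~\ref{sec:proof}.

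\subsection{Specialization}\label{sec:spec}
For a commutative ring $R$ with a chosen unit $q$, let $T_R$ be the quantum torus over $R$. Fix a generic $v_0$. Let $\hat T_R$ be the ring of series $\sum c_\alpha x^\alpha$ having only finitely many non-zero terms with $v_0\cdot\alpha$ below any given bound. A series whose leading coefficient is a unit is invertible. In particular $\D\subset\hat T_k$.

Let $R\subset k$ be a finitely generated $\Q$-algebra in which $q$, $\mu$ and all non-zero coefficients of the elements of $V\cup\tau(V)$ are units. Then $\tau(x_i)=\tau(a_i)\tau(b_i)^{-1}$ is a unit of $\hat T_R$, so $\tau$ restricts to a homomorphism
\begin{equation}\label{eq:tauR}
T_R\to\hat T_R .
\end{equation}

Since $q$ is transcendental, after inverting one more element we may assume that $R$ is smooth over $\Q[q]$. The image of $\operatorname{Spec}R$ in the $q$-line is then open and non-empty. So we can choose an odd prime $\ell\nmid\det\Lambda$, a primitive $\ell$-th root of unity $\zeta$, and a homomorphism $R\to\C$ sending $q$ to $\zeta$. By smoothness it lifts to a homomorphism
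\begin{equation}\label{eq:lift}
R\to\C[\hbar]/\hbar^2,\qquad q\mapsto\zeta(1+\hbar).
\end{equation}

We denote specialization along $R\to\C$ by a bar, and write $\bar\D$ for the division ring of fractions of $\bar T$. The elements of $V\cup\tau(V)$ keep their supports under specialization. Hence \eqref{eq:tauR} specializes to a unimodular homomorphism $\bar T\to\bar\D$, with the \emph{same} map $F$. It extends to an endomorphism $\bar\tau$ of $\bar\D$.

If $b\in T_R$ and $\tau(b)\in T$, then $\tau(b)\in T\cap\hat T_R=T_R$ and $\overline{\tau(b)}=\bar\tau(\bar b)$. Since $\tau^j(V)\subset A\subset T$, induction gives $\bar\tau^j(\bar V)\subset\bar T$ for all $j\ge0$. Let $\bar A\subset\bar T$ be the $\C$-algebra generated by all these sets. It is birational, and $\bar\tau(\bar A)\subset\bar A$.

\subsection{The centre}
By the choice of $\ell$, the centre of $\bar T$ is the Laurent polynomial ring $Z$ in $X_i=x_i^\ell$. The elements $x^\alpha$ with $0\le\alpha_i<\ell$ form a $Z$-basis of $\bar T$. They also form a basis of $\bar\D$ over its centre $K$. Let $\tr:\bar\D\to K$ be $\ell^{-n}$ times the trace of left multiplication. Thus $\tr(x^\alpha)=x^\alpha$ for $\alpha\in\ell\Z^n$, and $\tr(x^\alpha)=0$ otherwise. The pairing $\tr(ab)$ is non-degenerate.

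\begin{lemma}\label{lem:centre}
The map $\bar\tau$ sends the above $K$-basis to a $K$-basis, and restricts to an endomorphism $\phi$ of $K$. This endomorphism preserves $\Omega$, and $\tr\circ\,\bar\tau=\phi\circ\tr$.
\end{lemma}

\begin{proof}
Take leading exponents with respect to $v_0$. Those of elements of $K^\times$ lie in $\ell\Z^n$. By unimodularity, those of the elements $\bar\tau(x^\alpha)$, $0\le\alpha_i<\ell$, are distinct modulo $\ell\Z^n$. So these $\ell^n$ elements form a $K$-basis. The field $\bar\tau(K)$ commutes with this basis and with $K$, and is therefore contained in $K$. The matrix of multiplication by $\bar\tau(a)$ in the new basis is obtained by applying $\phi$ to the matrix of $a$ in the old one. This gives the formula for traces.

For the volume form we use \eqref{eq:lift} and the usual Poisson bracket on the centre (compare \cite{DKP}). Over $\C[\hbar]/\hbar^2$ we have
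$$[x^{\ell\alpha},x^{\ell\beta}]=2\ell^2\hbar\,\Lambda(\alpha,\beta)\,x^{\ell\alpha+\ell\beta}.$$
Consequently, if two series $y,y'$ over this ring have reductions $\bar y,\bar y'$ in $K$, then $[y,y']=2\ell^2\hbar\{\bar y,\bar y'\}$. Here the terms of order $\hbar$ in $y$ and $y'$ do not contribute, because $\bar y$ and $\bar y'$ are central. Apply this to the images $y_i$ of $\tau(x_i)^\ell$. They satisfy $y_iy_j=q^{2\ell^2\Lambda(e_i,e_j)}y_jy_i$, so
$$\{\phi X_i,\phi X_j\}=\Lambda(e_i,e_j)\,\phi(X_i)\phi(X_j).$$
By Remark~\ref{rem:comm}, $\phi$ preserves $\Omega$.
\end{proof}

Let $C\subset Z$ be the algebra generated by $\tr(\bar A)$. By Lemma~\ref{lem:centre}, $\phi(C)\subset C$.

\begin{lemma}\label{lem:C}
The subalgebra $C\subset Z$ is spanning and birational, and $\bar A$ contains a $K$-basis of $\bar\D$.
\end{lemma}

\begin{proof}
Given $v\neq0$, there are $a\in\bar V$ and a vertex $\alpha$ of its Newton polytope with $v\cdot\alpha<0$. The monomial $x^{\ell\alpha}=X^\alpha$ occurs in $a^\ell$, hence in $\tr(a^\ell)$. So $C$ is spanning.

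Let $K_0$ be the field of fractions of $C$. All traces of elements of the algebra $K_0\bar A$ lie in $K_0$. By Newton's identities and the Cayley--Hamilton theorem, this algebra is algebraic over $K_0$. Being a domain, it is a division ring, so it equals $\bar\D$. Taking traces gives $K_0=K$.
\end{proof}

The pair $(C,\phi)$ thus satisfies the assumptions of \S~\ref{sec:comm}.

\subsection{The discriminant}
\begin{proposition}\label{prop:root}
$\bar\tau$ is an automorphism of $\bar\D$, and $\bar\tau^{-1}(\bar A)\subset\bar T$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:bir}, $\phi$ is bijective. Hence so is $\bar\tau$, by Lemma~\ref{lem:centre}.

For a tuple $\mathbf a=(a_1,\dots,a_{\ell^n})$ of elements of $\bar A$, put $\Delta(\mathbf a)=\det(\tr(a_ia_j))\in C$. For $E\in\E$, with valuation ring $\OO_E\subset K$, define
$$\disc(E)=\min_{\mathbf a}\ \ord_E\Delta(\mathbf a)\ \ge0 .$$
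By Lemma~\ref{lem:C} there is a tuple with $\Delta(\mathbf a)\neq0$. This Laurent polynomial vanishes along only finitely many divisors in $\E_0$, and $\E\setminus\E_0$ is finite. So $\sum_{E\in\E}\disc(E)<\infty$.

Since $\Delta(\bar\tau\mathbf a)=\phi(\Delta(\mathbf a))$ and $\bar\tau(\bar A)\subset\bar A$, we have
$$\disc(\Phi E)=\min_{\mathbf a}\ \ord_E\Delta(\bar\tau\mathbf a)\ \ge\ \disc(E).$$
By Proposition~\ref{prop:div}, $\Phi$ is a permutation of $\E$. The two sides therefore have the same finite sum over $\E$, and equality holds for every $E$.

Thus the minimum defining $\disc(E)$ is attained by a tuple of the form $\bar\tau\mathbf a$. Write an element of $\bar A$ as $\sum_i c_i\bar\tau(a_i)$ with $c_i\in K$. Substituting it for $\bar\tau(a_i)$ in the tuple multiplies $\Delta$ by $c_i^2$, so minimality gives $c_i\in\OO_E$. Hence $\bar A\subset\OO_E\,\bar\tau(\bar A)$. Applying $\bar\tau^{-1}$, we get
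$$\bar\tau^{-1}(\bar A)\subset\OO_{\Phi E}\,\bar A\subset\OO_{\Phi E}\,\bar T .$$
As $E$ varies, $\Phi E$ takes every value in $\E_0$. The algebra $\bar T$ is free over $Z=\bigcap_{E\in\E_0}\OO_E$, and the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Let $0\neq a\in A$, and choose $\rho$ with $v(a)\ge-\rho|v|$ for all $v$. With $c$ as in Lemma~\ref{lem:F}(2), put
$$\Sigma=\{\alpha\in\Z^n\mid|\alpha|\le c\rho\}.$$
We claim that $a$ is a $k$-linear combination of the elements $\tau(x^\alpha)$, $\alpha\in\Sigma$.

Suppose not. Then $a$ and the $\tau(x^\alpha)$, $\alpha\in\Sigma$, are linearly independent series in $\hat T_k$. So their matrix of coefficients has a non-zero minor $\mu$ of size $|\Sigma|+1$. Carry out \S~\ref{sec:spec} with this $\mu$ and with $a\in V$. As $\mu$ is a unit of $R$, the elements $\bar a$ and $\bar\tau(x^\alpha)$, $\alpha\in\Sigma$, are linearly independent over $\C$.

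On the other hand, Proposition~\ref{prop:root} gives $b\in\bar T$ with $\bar\tau(b)=\bar a$. By Lemma~\ref{lem:F},
$$F(v)(b)=v(\bar a)=v(a)\ge-\rho|v|\ge-c\rho\,|F(v)| .$$
Since $F$ is onto, $w(b)\ge-c\rho|w|$ for every $w\in\R^n$. So all exponents of $b$ lie in $\Sigma$, which is a contradiction.

We have shown that $A\subset\tau(T)$. Since $A$ is birational, $\tau$ is onto, and $\tau^{-1}(A)\subset T$. \qed

\section{Cluster varieties revisited}\label{sec:cluster}
Suppose that the seeds are reachable, and fix a seed $t$. Every $\alpha\in\Z^m$ is a sum of $g$-vectors of cluster variables and of a vector supported on the frozen indices. By \eqref{eq:compat}, $\tilde B_t$ is injective. So the corresponding product of cluster variables and a frozen monomial is an element
\begin{equation}\label{eq:u}
u_\alpha=\sum_{\nu\in\Z^r_{\ge0}}c_\nu\,x^{\alpha+\tilde B_t\nu}\in\U,\qquad c_0\neq0 .
\end{equation}
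In particular the $u_\alpha$ form a spanning subset of $T_t$.

\subsection{Proof of Theorem~\ref{thm:X}}
In the grading of \S~\ref{sec:X}, $u_\alpha$ is homogeneous of the same degree as $x^\alpha$. The $u_\alpha$ of degree zero belong to $\OO_q(\X)$, which is therefore spanning in $T_t^0$.

Given $\alpha$ of degree zero, write $\alpha=\beta-\gamma$ with $\beta,\gamma\in\Z_{\ge0}^m$. The elements $x^\beta u_{-\gamma}$ and $x^\gamma u_{-\gamma}$ lie in $\U$ and have degree zero, so they lie in $\OO_q(\X)$. Their right quotient is a non-zero scalar multiple of $x^\alpha$. Thus $\OO_q(\X)$ is birational in $T^0_t$, for every $t$.

It follows that $\OO_q(\X)_{\rm gen}$ is spanning and birational in each of the non-degenerate tori $k'T_t^0$. Corollary~\ref{cor:int}, applied over $k'$, completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:A}}
Fix a seed, omit it from the notation, and write $\Z^m=L\oplus L'$ and $k'$ as in \S~\ref{sec:tori}. By \eqref{eq:compat}, $L$ is supported on the frozen indices, and $L\cap\tilde B\Z^r=0$. In particular $k[L]$ is the centre of $\U$.

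The given endomorphism extends to an injective $k'$-algebra endomorphism of $k'\U$. This subalgebra of $k'T$ is spanning, and it is birational because it contains the $x_i$. Theorem~\ref{thm:main} gives an automorphism $\tau$ of $\D$ with $\tau^{-1}(\U)\subset k'T$. It remains to exclude denominators from $k[L]$.

Let $p$ be a prime element of $k[L]$. For $a=\sum_{\alpha\in L'}c_\alpha x^\alpha\in k'T$ put $\omega(a)=\min_\alpha\ord_pc_\alpha$. This valuation extends to $\D$, and it is non-negative on $T$. Fix a generic $v$ on $L'$, and define leading terms by minimizing first $\ord_pc_\alpha$ and then $v\cdot\alpha$. They are multiplicative, and $q$ is not a root of unity modulo $p$. So, as in Lemma~\ref{lem:unimod}, the elements $\tau(x^\alpha)$, $\alpha\in L'$, have distinct leading exponents. No cancellation of leading terms can occur, whence
\begin{equation}\label{eq:gauss}
\omega(\tau a)=\min_\alpha\big(\ord_pc_\alpha+w\cdot\alpha\big),
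\end{equation}
where $w$ is the linear form on $L'$ given by $w\cdot\alpha=\omega(\tau x^\alpha)$.

The exponents of an element \eqref{eq:u} are distinct modulo $L$. So its non-zero coefficients, as an element of $k'T$, are units of $k[L]$. Then \eqref{eq:gauss} gives $w(u_\alpha)=\omega(\tau u_\alpha)\ge0$, since $\tau(u_\alpha)\in T$. The $u_\alpha$ are spanning, so $w=0$, and $\omega\circ\tau=\omega$. Hence $\omega\ge0$ on $\tau^{-1}(\U)$. As $p$ was arbitrary, $\tau^{-1}(\U)\subset T$. This holds for every seed, so $\tau^{-1}(\U)\subset\U$. \qed

\subsection{Proof of Proposition~\ref{prop:simple}}
Non-degeneracy is preserved by mutation. Let $I$ be a non-zero ideal of $\U$. We prove the following by induction on $|J|$: if $J\subset\{1,\dots,r\}$ and the $J\times J$ block of $\tilde B_t$ is reducible, then $I$ contains a monomial $x^\alpha$ of the seed $t$, with $\alpha\in\Z^m_{\ge0}$ vanishing on $J$.

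For $J=\emptyset$, take a non-zero $a\in I$ with the fewest terms. Suppose that it has two exponents $\alpha\neq\beta$, and choose $i$ with $\Lambda_t(e_i,\alpha)\neq\Lambda_t(e_i,\beta)$. Then $x_ia-q^{2\Lambda_t(e_i,\alpha)}ax_i$ is a non-zero element of $I$ with fewer terms. So $a$ is a multiple of a monomial. Multiplying by the $x_i$ makes its exponent non-negative.

Now let $J\neq\emptyset$. Mutations at indices in $J$ do not change the variables outside $J$. So we may assume that, for some $j\in J$, the column $b_j$ has constant sign on $J$, and that the block of $J\setminus\{j\}$ is reducible. By induction $I$ contains a monomial $x^\alpha$ with $\alpha\ge0$ vanishing on $J\setminus\{j\}$.

Suppose that $\alpha_j>0$. By \eqref{eq:mut}, both $x_j'x^\alpha$ and $x^\alpha x_j'$ are linear combinations of the two monomials $x^{\alpha-e_j+[\pm b_j]_+}$. By \eqref{eq:compat}, the determinant of the coefficients is $\pm(q^{d_j\alpha_j}-q^{-d_j\alpha_j})\neq0$. So both monomials belong to $I$. One of the vectors $[\pm b_j]_+$ vanishes on $J$, and the corresponding monomial has the same properties as $x^\alpha$, with $\alpha_j$ lowered by one. Repeating this step completes the induction.

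For $J=\{1,\dots,r\}$ we find a frozen monomial in $I$, which is a unit. So $\U$ is simple, and its endomorphisms are injective. It is birational in each $T_t$, hence spanning by Example~\ref{ex:simple}, and Corollary~\ref{cor:int} applies. \qed

\section{Examples}\label{sec:ex}
\subsection{Moduli spaces of local systems}
Let $G$ be a semisimple group of adjoint type, and $S$ an oriented surface with punctures and without boundary. The moduli space $\X_{G,S}$ of framed $G$-local systems is a cluster Poisson variety \cite{FG1,GS2}, whose Casimir functions come from the eigenvalues of the monodromy around the punctures. So $\OO_q(\X_{G,S})_{\rm gen}$ quantizes the character variety with generic conjugacy classes at the punctures.

Goncharov and Shen \cite{GS1,GS2} show that the Donaldson--Thomas transformation of $\X_{G,S}$ is a cluster transformation, apart from some exceptional pairs such as $PGL_2$ on a surface with one puncture. In all the cases covered by their result, Theorem~\ref{thm:X} shows that every injective endomorphism of this algebra is an automorphism.

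\subsection{Generalized Weyl algebras}
For $0\neq p\in k[h^{\pm1}]$, let $A$ be generated by $h^{\pm1},u,d$ with the relations
$$uh=q^2hu,\qquad dh=q^{-2}hd,\qquad ud=p(h),\qquad du=p(q^{-2}h).$$
Grade $A$ by $\deg u=1$, $\deg d=-1$, $\deg h=0$. Comparing graded pieces shows that $A$ is the intersection of the tori generated by $h^{\pm1},u^{\pm1}$ and by $h^{\pm1},d^{\pm1}$. It is spanning and birational in both. The same is true of tensor products of such algebras, so all their injective endomorphisms are automorphisms. For transcendental $q$ this recovers the results of Kitchin and Launois recalled in the introduction, with no restriction on the polynomials $p$.

\subsection{The role of the hypotheses}
The quantum plane, generated by $x_1$ and $x_2$, is birational but not spanning. It has the injective endomorphism $x_1\mapsto x_1$, $x_2\mapsto x_2(1+x_1)$, for which D-2 fails.

Property D-1 is not shared by arbitrary endomorphisms of $\D$. For $n=2$, the subring fixed by $x_i\mapsto x_i^{-1}$ is isomorphic to $\D$ \cite[\S~13]{SvdB}.

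The condition on the centre in Theorem~\ref{thm:A} cannot be omitted. An isolated central frozen variable $z$ allows the endomorphism $z\mapsto z^2$.

\begin{remark}[Commutative Parallel]
The volume estimate depends on the logarithmic nature of $\Omega$. On $\C^\times\times\C$, the map $(z,y)\mapsto(z^2,y/2)$ preserves $d\log z\wedge dy$ and has degree two. Accordingly, our results say nothing about Dixmier's original question for the Weyl algebra.
\end{remark}

\begin{remark}
Transcendence of $q$ is needed in \S~\ref{sec:spec}, to specialize to a root of unity in characteristic zero. We have not proved the theorems for algebraic values of $q$ which are not roots of unity.
\end{remark}

\end{document}
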